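\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{\mathsf{E}}
\def\oT{{\rm T}}
\def\tr{\operatorname{tr}}

\title{On sumsets of Szemer\'edi--Trotter sets with an arbitrary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We improve Shkredov's lower bound for the sumset of a Szemer\'edi--Trotter set for every value $1<\a<3$ of the parameter.
For $\a=2$ we obtain the exponent $10/17$ in place of Shkredov's $21/37$ and of the later $17/29$.
We also show that our exponent is optimal to first order as $\a\to1$.
}

\section{Introduction}

Let $A\subset\R$ be a finite set. Suppose that for every finite set $B$ and every $\tau\ge1$ at most $c|B|^\a\tau^{-3}$ numbers have $\tau$ or more representations as $a+b$ with $a\in A$, $b\in B$.
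Following Shkredov \cite{Sh}, we then say that $A$ has \emph{SzT--type} with parameter $\a$ and constant $c$, and we put
$$
\kappa=c\,|A|^{\a-4}\,.
$$
The condition is of interest for $1<\a<3$: when $\a=1$ it forces $\kappa\ge1$, and when $\a\ge3$ every set satisfies it with the least possible constant $c=|A|$.
In this notation the main result of \cite{Sh} reads as follows (the sign $\gtrsim$ hides a power of $\log|A|$).

\begin{theorem}[Shkredov]\label{t:Sh}
If $A$ has SzT--type with parameter $\a$, then
$$
|A+A|\gtrsim |A|\,\kappa^{-\theta_0(\a)}\,,\qquad \theta_0(\a)=\frac{11\a-1}{3\a^2+12\a+1}\,.
$$
\end{theorem}

We know of no later work on the case $\a\neq2$. Our first result increases the exponent in the whole range.

\begin{theorem}\label{t:main}
If $A$ has SzT--type with parameter $\a\in(1,3)$, then $|A+A|\gtrsim|A|\,\kappa^{-\theta(\a)}$, where
$$
\theta(\a)=
\begin{cases}
\dfrac1\a\,, & 1<\a\le 3/2\,,\\[3mm]
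\dfrac{8\a^3-12\a^2-\a+3}{22\a^3-54\a^2+39\a-9}\,, & 3/2\le\a\le2\,,\\[3mm]
\dfrac{-2\a^2+11\a+3}{-3\a^2+22\a-3}\,, & 2\le\a<3\,.
\end{cases}
$$
\end{theorem}

One checks that $\theta(\a)>\theta_0(\a)$ for all $1<\a<3$. Here are some values.
$$
\begin{array}{c|ccccc}
\a & 5/4 & 3/2 & 7/4 & 2 & 5/2\\ \hline
\theta_0(\a) & 0.616 & 0.602 & 0.585 & 0.568 & 0.533\\
\theta(\a) & 0.800 & 0.667 & 0.626 & 0.586 & 0.541
\end{array}
$$

The first of the three bounds is very simple. Nevertheless, close to $\a=1$ it cannot be substantially improved by any method.

\begin{theorem}\label{t:example}
For every $\a>1$ sufficiently close to $1$ there are sets $A\subset\R$ of SzT--type with parameter $\a$, of arbitrarily large size, such that $\kappa\le|A|^{-1/2}$ and
$$
|A+A|\le|A|\,\kappa^{-\theta_1(\a)}\,,\qquad
\theta_1(\a)=\frac1\a+O\Big((\a-1)^2\log\frac1{\a-1}\Big)\,.
$$
\end{theorem}

Thus the best possible exponent in Theorem \ref{t:Sh} equals $1-(1+o(1))(\a-1)$ as $\a\to1$.

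The case $\a=2$ has been studied much more. Here $\kappa$ is, up to a logarithm, the \emph{control} of $A$ in the sense of Bloom \cite{Bloom}.
The exponent $\theta_0(2)=21/37$ was raised to $11/19$ by the argument of Rudnev and Stevens \cite{RS} (see \cite{Bloom}), and then to $17/29$ by the argument of Cushman \cite{C}.
The last bound is stated for general sets by Zhang, Wang and Zeng \cite{ZWZ} and, without logarithms, by Zhi \cite{Zhi}.
It coincides with Theorem \ref{t:main} for $\a=2$. An additional argument gives more.

\begin{theorem}\label{t:two}
If $A$ has SzT--type with parameter $2$ and constant $c$, then
$$
|A+A|\gtrsim|A|\,\kappa^{-\frac{10}{17}}=c^{-\frac{10}{17}}|A|^{\frac{37}{17}}\,.
$$
\end{theorem}

Consequences for convex maps are given in Corollary \ref{c:convex}.
We do not determine the optimal exponent for any fixed $\a$.
Also, for convex sets Theorem \ref{t:two} gives the exponent $27/17$, which is smaller than the exponent $8/5$ of Cushman, Demeter and Wu \cite{CDW}.
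Their proof relies on the geometry of a convex curve, whereas Theorems \ref{t:main} and \ref{t:two} use nothing but the SzT condition and hold in any abelian group.

For $\a\ge3/2$ the proof of Theorem \ref{t:main} carries the scheme of \cite{RS}, \cite{C}, \cite{Zhi} over to general $\a$ by means of duality and interpolation.
The new step, in the proof of Theorem \ref{t:two}, concerns the equation $a+b-z=a_1+a_2-a_3$, in which $b-z$ is a popular difference.
We collect its solutions according to the value of $a+b$ rather than of $b-z$.
This leads to the trace of the cube of an operator from Shkredov's eigenvalue method \cite{Sh_mixed}, and the trace can be estimated by the SzT condition once again.

\section{Notation}

A set and its indicator function are denoted by the same letter. All functions are finitely supported, and
$$
(f*g)(x)=\sum_y f(y)g(x-y)\,,\qquad (f\circ g)(x)=\sum_y f(y)g(y+x)\,.
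$$
The norms $\|f\|_p$ are taken with respect to the counting measure. For a finite set $B$ and a real $p\ge1$ put
$$
\E_p(B)=\sum_x(B\circ B)^p(x)\,,\qquad \E(B)=\E_2(B)\,.
$$
By the Cauchy--Schwarz inequality, $\E(B)\ge|B|^4/|B+B|$.

For positive semidefinite matrices $\oT,\oT'$ we use the triangle and H\"older inequalities for the third Schatten norm:
\begin{equation}\label{f:Schatten}
\big(\tr(\oT+\oT')^3\big)^{1/3}\le(\tr\oT^3)^{1/3}+(\tr\oT'^3)^{1/3}\,,\qquad
\big(\tr(\oT'^2\oT)\big)^3\le(\tr\oT'^3)^2\,\tr\oT^3\,.
\end{equation}

Throughout, $N=|A|\ge2$ and
$$
d=|A+A|\,,\qquad D=d/N\,,\qquad K=N^2/d\,,\qquad L=\log N\,.
$$
Logarithms are to base $2$. We write $X\ll Y$ if $X\le CY$, and $X\lesssim Y$ if $X\le CL^CY$, where $C$ is an absolute constant.

\section{The main definition}

\begin{definition}[\cite{Sh}]\label{d:SzT}
A finite set $A$ has {\bf SzT--type} with parameter $\a$ and constant $c$ if
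\begin{equation}\label{f:SzT}
|\{x:(A*B)(x)\ge\tau\}|\le c\,|B|^\a\tau^{-3}
\end{equation}
for all finite sets $B$ and all $\tau\ge1$.
\end{definition}

Taking for $B$ a single point, we see that $c\ge N$. The set $-A$ has the same type as $A$.

In the rest of this section $A$ satisfies (\ref{f:SzT}) with $3/2\le\a<3$. Put
$$
G=(N^3/c)^{\frac1{\a-1}}=N\kappa^{-\frac1{\a-1}}\,,\qquad \Lambda=\kappa D^2=cN^{\a-2}K^{-2}\,.
$$
Call a pair $(u,v)\in[0,1]^2$ \emph{admissible} if for all functions $f$
$$
\|(\pm A)*f\|_{1/v}\lesssim NG^{v-u}\|f\|_{1/u}\,.
$$
The same inequality then holds with any subset of $A$ on the left.

\begin{lemma}\label{l:Lp}
The pairs
$$
(u,\,u/\a),\quad 0\le u\le\a/3\,,\qquad\mbox{and}\qquad (u,\,(3-\a)u/2),\quad 0\le u\le2/3\,,
$$
are admissible. In particular,
\begin{equation}\label{f:L3}
\|A*f\|_3^3\lesssim c\,\|f\|_{3/\a}^3\,,\qquad \E_3(A)\lesssim cN^\a\,.
\end{equation}
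\end{lemma}

\begin{proof}
For a set $B$ the function $A*B$ takes integer values not exceeding $N$, so (\ref{f:SzT}) gives $\|A*B\|_3^3\ll Lc|B|^\a$.
Let $f\ge0$ and $\|f\|_{3/\a}=1$. Denote by $f_0$ the part of $f$ where $f\le N^{-3}$.
Since $3-3/\a\ge1$, we have $\|f_0\|_3^3\le N^{-3}$, and so $\|A*f_0\|_3\le1$.
The rest of $f$ is supported on $O(L)$ sets $B_i=\{2^{-i-1}<f\le2^{-i}\}$, and $2^{-i}|B_i|^{\a/3}\le2$.
The triangle inequality proves (\ref{f:L3}).

As $c^{1/3}=NG^{(1-\a)/3}$, the pair $(\a/3,1/3)$ is admissible. By duality, so is $(2/3,1-\a/3)$.
The pair $(0,0)$ is trivially admissible, and it remains to apply the Riesz--Thorin theorem.
\end{proof}

We next pass to a regular subset. With a nonempty set $B\subseteq A$ we associate the functions
$$
r=B\circ B\,,\qquad \rho=B*r\,,\qquad W=(-B)*\rho=(B*B)\circ(B*B)\,,
$$
and the set of popular sums
$$
S=\Big\{s:(B*B)(s)\ge\frac{|B|^2}{400Ld}\Big\}\,.
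$$
For integers $0\le j\le L$ and for $b,z\in B$ put
$$
P_j=\{t:2^j\le r(t)<2^{j+1}\}\,,\qquad E^{(j)}=\sum_{t\in P_j}r^2(t)\,,
$$
$$
\oT_j(b,z)=\sum_{t\in P_j}B(b+t)B(z+t)\,.
$$
Then $\sum_j\oT_j(b,z)=r(b-z)$ and $\sum_{b,z\in B}\oT_j(b,z)=E^{(j)}$.
Let $B'$ be the set of $b\in B$ such that
\begin{equation}\label{f:rich}
|\{a\in B:a+b\in S\}|\ge\tfrac34|B|
\end{equation}
and
\begin{equation}\label{f:rows}
\sum_{z\in B}\oT_j(b,z)\le200L^2E^{(j)}/|B|\qquad\mbox{for all }j\,.
\end{equation}
The iteration in the next lemma is that of Rudnev and Stevens \cite{RS}. We have added condition (\ref{f:rows}).

\begin{lemma}\label{l:reg}
For any $p\in[1,2]$ there is $B\subseteq A$ such that
$$
|B|\ge N/2\,,\qquad \E_p(B')\ge\E_p(B)/2\,,\qquad \E(B')\ge\E(B)/2\,.
$$
\end{lemma}

\begin{proof}
For any $B$, at most $|B|^2/(400L)$ pairs have their sum outside $S$. Hence at most $|B|/(100L)$ elements violate (\ref{f:rich}).
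There are at most $2L$ values of $j$, so at most $|B|/(100L)$ elements violate (\ref{f:rows}).
Thus $|B\setminus B'|\le|B|/(50L)$.

Put $B_0=A$ and $B_{i+1}=B_i'$. The numbers $\E_p(B_i)\E(B_i)$ lie in $[1,N^6]$, so for some $i\le6L$ the passage from $B_i$ to $B_{i+1}$ decreases this product by a factor of at most two.
Neither factor can increase, and $|B_i|\ge(1-6/50)N$. Take $B=B_i$.
\end{proof}

The following inequality goes back to Schoen and Shkredov \cite{SS}. The version with two popular sums is due to Cushman \cite{C}, see also \cite[Lemma 3.1]{Zhi}.

\begin{lemma}\label{l:CS}
If $B\subseteq A$ and $|B|\ge N/2$, then
$$
\sum_{x\in B'-B'}\frac{(B'\circ B')^2(x)}{W(x)}\lesssim\Lambda\,.
$$
\end{lemma}

\begin{proof}
Put $C(s,x)=\sum_bB(b)B(b+x)B(s-b)$. Expanding the square, we find that $\sum_{s,x}C^2(s,x)=\E_3(B)$.
If $b,b+x\in B'$, then by (\ref{f:rich}) both $a+b$ and $a+b+x$ belong to $S$ for at least $|B|/2$ elements $a\in B$. Therefore
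$$
\frac{|B|^2}4(B'\circ B')^2(x)\le\Big(\sum_{s\in S\cap(S-x)}C(s,x)\Big)^2\le(S\circ S)(x)\sum_sC^2(s,x)\,.
$$
By the definition of $S$ we have $S\circ S\lesssim K^{-2}W$.
So the sum in the lemma is $\lesssim K^{-2}N^{-2}\E_3(B)$, which is $\lesssim\Lambda$ by (\ref{f:L3}).
\end{proof}

\section{The proof of the main results}

For $B\subseteq A$ and $0<u\le1$ put
$$
\nu(u)=\frac{\|r\|_{1/u}}{N^2G^{u-1}}\,.
$$
By H\"older's inequality the function $\log\nu$ is convex, and clearly $\nu(1)\le1$.

\begin{lemma}\label{l:nu}
Let $3/2\le\a<3$, and let the pairs $(u_0,u_1)$ and $(u_1,u_2)$ be admissible.
Suppose that $u:=(1+u_2)/2\le u_0<1$, and let $B$ be given by Lemma \ref{l:reg} with $p=1/u$. Then
$$
\nu(v)\lesssim\Lambda^{\frac{1-v}{u_0-u_2}}\qquad\mbox{for }u\le v\le1\,.
$$
\end{lemma}

\begin{proof}
We have $W=(-B)*B*r$. By H\"older's inequality, Lemma \ref{l:CS} and admissibility,
$$
\|r\|_{1/u}^2\ll\|B'\circ B'\|_{1/u}^2\lesssim\Lambda\|W\|_{1/u_2}\lesssim\Lambda N^2G^{u_2-u_0}\|r\|_{1/u_0}\,.
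$$
Since $2u-2=u_2-1$, this says that $\nu^2(u)\lesssim\Lambda\,\nu(u_0)$.
By convexity, $\nu(v)\le\nu(u)^{(1-v)/(1-u)}$ for $u\le v\le1$.
We use this first with $v=u_0$. As $2(1-u)-(1-u_0)=u_0-u_2$, we get the assertion for $v=u$.
The same inequality then gives it for all $v\ge u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We begin with a variant of the remark that follows the main definition in \cite{Sh}.
Take $B=-(A+A)$ in (\ref{f:SzT}). Then $(A*B)(x)=N$ for all $x\in-A$, whence $N^4\le cd^\a$, that is $D\ge\kappa^{-1/\a}$.
This settles the case $\a\le3/2$.

Let $\a\ge3/2$, and let $u_0,u_1,u_2,u,B$ be as in Lemma \ref{l:nu}, with $u_1\le1/2<u$.
Put $\Gamma=G/N$, so that $\Gamma^{\a-1}=\kappa^{-1}$.
The bound $\E(B)\gg N^4/d$ and the admissibility of $(u_0,u_1)$, applied to $f=B$, give
$$
\nu^2(1/2)\gg\Gamma/D\,,\qquad \nu(u_1)\lesssim\Gamma^{1-u_0}\,.
$$
Write $1/2=(1-\sigma)u+\sigma u_1$. By convexity and Lemma \ref{l:nu},
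\begin{equation}\label{f:general}
(\Gamma/D)^{1/2}\lesssim(\kappa D^2)^{(1-\sigma)\frac{1-u}{u_0-u_2}}\,\Gamma^{\sigma(1-u_0)}\,.
\end{equation}

If $2\le\a<3$, then Lemma \ref{l:Lp} allows us to take
$$
u_0=\frac\a3\,,\qquad u_1=\frac13\,,\qquad u_2=\frac{3-\a}6\,.
$$
In this case
$$
u=\frac{9-\a}{12}\le u_0\,,\qquad \frac{1-u}{u_0-u_2}=\frac{3+\a}{6(\a-1)}\,,\qquad \sigma=\frac{3-\a}{5-\a}\,.
$$
Raising (\ref{f:general}) to the power $6(5-\a)(\a-1)$, we obtain
$$
\kappa^{-3(5-\a)}D^{-3(5-\a)(\a-1)}\lesssim(\kappa D^2)^{2(3+\a)}\kappa^{-2(3-\a)^2}\,.
$$
Hence $D^{-3\a^2+22\a-3}\gtrsim\kappa^{-(-2\a^2+11\a+3)}$, as claimed.

If $3/2\le\a\le2$, then $(3-\a)/3\le\a/3$, and Lemma \ref{l:Lp} allows us to take
$$
u_0=\frac23\,,\qquad u_1=\frac{3-\a}3\,,\qquad u_2=\frac{3-\a}{3\a}\,.
$$
Put $Q=2\a^2-4\a+3$ and $R=\a(2\a-3)(4\a-3)$. Now
$$
u=\frac{2\a+3}{6\a}\le u_0\,,\qquad \frac{1-u}{u_0-u_2}=\frac{4\a-3}{6(\a-1)}\,,\qquad
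\sigma=\frac{3-\a}Q=1-\frac{\a(2\a-3)}Q\,.
$$
Raising (\ref{f:general}) to the power $6Q(\a-1)$, we obtain
$$
\kappa^{-3Q}D^{-3Q(\a-1)}\lesssim(\kappa D^2)^R\kappa^{-2(3-\a)}\,.
$$
This is the required bound, because
$$
3Q+R-2(3-\a)=8\a^3-12\a^2-\a+3
$$
and $3Q(\a-1)+2R=22\a^3-54\a^2+39\a-9$.
\end{proof}

For the rest of the section $\a=2$, so that $\Lambda=c/K^2$ and $G=N^3/c$.
Let $B$ be given by Lemma \ref{l:reg} with $p=12/7$, and put
$$
\Xi=\frac{N^2\Lambda^2}G=\frac{c^3}{NK^4}\,.
$$
Apply Lemma \ref{l:nu} with $(u_0,u_1,u_2)=(2/3,1/3,1/6)$ and $v=2/3$, $v=3/5$. Together with (\ref{f:L3}) it gives
\begin{equation}\label{f:moments}
\E_{3/2}^2(B)\lesssim N^4\Xi\,,\qquad \E_{5/3}^{3/2}(B)\lesssim N^3\Xi\,,\qquad \|\rho\|_3^3\lesssim cN^4\Xi\,.
\end{equation}
From now on we regard $\oT_j$ and $\oT=\sum_j\oT_j$ as matrices with rows and columns indexed by $B'$.
They are positive semidefinite, and $\oT(b,z)=r(b-z)$.

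\begin{lemma}\label{l:trace}
One has
$$
(\tr\oT_j^3)^2\lesssim c^2\,2^{-j}(E^{(j)})^3\qquad\mbox{and}\qquad \tr\oT^3\lesssim cN^3\Xi\,.
$$
\end{lemma}

\begin{proof}
For $z\in B'$ put $F_z(t)=\sum_{b\in B'}\oT_j(z,b)B(b+t)$. Then
$$
\tr\oT_j^3=\sum_{z\in B'}\sum_{t\in P_j}F_z^2(t)\,.
$$
Summing over $z$ first and using (\ref{f:rows}), we get
$$
\sum_{z\in B'}\sum_{t\in P_j}F_z(t)\lesssim\frac{E^{(j)}}N\sum_{t\in P_j}r(t)\le\frac{(E^{(j)})^2}{2^jN}\,.
$$
The function $F_z$ is a convolution of $B$ with the reflected $z$th row of $\oT_j$.
By (\ref{f:L3}), the inequality $\|f\|_{3/2}^3\le\|f\|_1\|f\|_2^2$ and (\ref{f:rows}),
$$
\sum_{z\in B'}\|F_z\|_3^3\lesssim c\,\frac{E^{(j)}}N\sum_{z,b\in B'}\oT_j(z,b)^2\le c\,\frac{E^{(j)}}N\,\E_3(B)\lesssim c^2NE^{(j)}\,.
$$
The first assertion follows from these two bounds by the Cauchy--Schwarz inequality.
Since $2^{-j/3}E^{(j)}\ll\E_{5/3}(B)$, it implies that $\tr\oT_j^3\lesssim c\,\E_{5/3}^{3/2}(B)$ for every $j$.
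Now (\ref{f:Schatten}) and (\ref{f:moments}) give the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Put $E=\E(B)\gg KN^2$. The energy $\E(B')\ge E/2$ counts the triples $(z,x,t)$ with
$$
z,\ z+x,\ z+t,\ z+x+t\in B'\,.
$$
By symmetry, at least half of them satisfy $r(x)\le r(t)$.
So there is $\Delta=2^j$ such that $\gtrsim E$ of these triples satisfy $t\in P_j$ and $r(x)<2\Delta$.
Let $\omega(x)$ be the number of the latter triples with a given $x$.
We have $\omega\le(B'\circ B')^2$ and $E\lesssim\sum_x\omega(x)\le E^{(j)}\le E$. In particular,
\begin{equation}\label{f:Delta}
\Delta E\lesssim\Delta E^{(j)}\le\E_3(B)\lesssim cN^2\,.
\end{equation}
By the Cauchy--Schwarz inequality and Lemma \ref{l:CS},
\begin{equation}\label{f:lower}
\Sigma:=\sum_x\omega(x)W(x)\gtrsim E^2/\Lambda=K^2E^2/c\,.
\end{equation}

Let us estimate $\Sigma$ from above.
For $b,z\in B'$ put $U(z,b)=\oT_j(z,b)$ if $r(b-z)<2\Delta$, and $U(z,b)=0$ otherwise.
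Then $\omega(x)\le\sum_{b-z=x}U(z,b)$. Since $W(x)=\sum_{a\in B}\rho(a+x)$, it follows that
$$
\Sigma\le\sum_{a\in B}\ \sum_{b,z\in B'}U(z,b)\,\rho(a+b-z)=\Sigma_1+\Sigma_2\,.
$$
Here $\Sigma_1$ contains the terms with $(B*B)(a+b)\ge\lambda$, the sum $\Sigma_2$ contains the other terms, and $\lambda>0$ is a parameter.

In $\Sigma_1$ we collect the terms with the same value of $s=a+b$. Put $n(s,z)=\sum_{b\in B'}U(z,b)B(s-b)$. Then
$$
\Sigma_1=\sum_{s\,:\,(B*B)(s)\ge\lambda}\ \sum_{z\in B'}n(s,z)\rho(s-z)\,.
$$
We have
$$
\sum_s\sum_{z\in B'}n^2(s,z)=\sum_{z,b,b'\in B'}U(z,b)U(z,b')r(b-b')\le\tr(\oT_j^2\oT)
$$
and
$$
\sum_{s\,:\,(B*B)(s)\ge\lambda}\ \sum_{z\in B'}\rho^2(s-z)\le\frac1\lambda\sum_s\sum_{z\in B}(B*B)(s)\rho^2(s-z)=\frac{\|\rho\|_3^3}\lambda\,.
$$
Therefore
\begin{equation}\label{f:S1}
\Sigma_1^2\le\lambda^{-1}\tr(\oT_j^2\oT)\,\|\rho\|_3^3\,.
\end{equation}

Write $\Sigma_2=\sum_wm(w)\rho(w)$, where $m(w)$ is the sum of $U(z,b)$ over the triples $(a,b,z)$ that occur in $\Sigma_2$ and satisfy $a+b-z=w$.
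At most $\lambda d$ pairs $(a,b)$ occur in $\Sigma_2$, so (\ref{f:rows}) gives $\|m\|_1\lesssim\lambda dE/N$.
Further, $m\le B*h$, where $h(x)=r^2(x)$ if $r(x)<2\Delta$ and $h(x)=0$ otherwise.
By (\ref{f:L3}), we have $\|m\|_3^3\lesssim c\|h\|_{3/2}^3\le c(2\Delta E)^2$.
H\"older's inequality now yields
\begin{equation}\label{f:S2}
\Sigma_2^2\le\|m\|_1\|m\|_3\|\rho\|_3^2\lesssim\lambda\,\frac{dE}N\,(c\Delta^2E^2)^{1/3}\|\rho\|_3^2\,.
\end{equation}

Choose $\lambda$ so that the right--hand sides of (\ref{f:S1}) and (\ref{f:S2}) are equal.
Then $\Sigma^4$ is bounded by their product, and by (\ref{f:Schatten})
$$
\Sigma^{12}\lesssim(\tr\oT_j^3)^2\cdot\tr\oT^3\cdot\|\rho\|_3^{15}\cdot\Big(\frac{dE}N\Big)^3\cdot c\Delta^2E^2\,.
$$
Substituting the bounds of Lemma \ref{l:trace}, (\ref{f:moments}) and then (\ref{f:Delta}), we obtain
$$
\Sigma^{12}\lesssim\frac{c^2E^3}\Delta\cdot cN^3\Xi\cdot(cN^4\Xi)^5\cdot\frac{d^3E^3}{N^3}\cdot c\Delta^2E^2
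\lesssim c^{10}N^{22}\Xi^6d^3E^7\,.
$$
Comparison with (\ref{f:lower}) gives $K^{24}E^{17}\lesssim c^{22}N^{22}\Xi^6d^3$.
Recall that $E\gg KN^2$, $d=N^2/K$ and $\Xi=c^3/(NK^4)$.
We arrive at $K^{68}N^{12}\lesssim c^{40}$, that is $d^{17}\gtrsim N^{37}c^{-10}$.
\end{proof}

\begin{corollary}\label{c:convex}
Let $f:\R\to\R$ be strictly convex or strictly concave, and let $A,C\subset\R$ be finite sets of equal size. Then
$$
|f(A)+C|^{20}|A+A|^{17}\gtrsim|A|^{47}\qquad\mbox{and}\qquad |A+A|\,|f(A)+f(A)|\gtrsim|A|^{\frac{44}{17}}\,.
$$
\end{corollary}

\begin{proof}
The set $A$ has SzT--type with $\a=2$ and $c\ll|f(A)+C|^2/|C|$, see \cite{LRN} and \cite[Section 3]{Sh}.
This and Theorem \ref{t:two} give the first bound.
By \cite[Theorem 11]{Bloom} there are $A_1,A_2\subseteq A$ of size at least $|A|/2$ such that $A_1$ and $f(A_2)$ have SzT--type with $\a=2$, and the corresponding quantities $\kappa_1,\kappa_2$ satisfy $\kappa_1\kappa_2\lesssim|A|^{-1}$.
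Apply Theorem \ref{t:two} to both sets and multiply.
\end{proof}

The exponent $44/17$ in the second bound should be compared with $75/29$, see \cite{Zhi}.

\section{An example}

The sets in Theorem \ref{t:example} are Cartesian powers of the standard basis $X=\{e_1,\dots,e_M\}$ of $\Z^M$.
Their sumsets are small only because $e_i+e_j=e_j+e_i$, and all the work goes into estimating the constant $c$.

\begin{lemma}\label{l:walk}
For any finite set $Z\subset\Z^M$ and any integer $t\ge1$,
$$
\sum_y\max\{(X*Z)(y)-t,\,0\}\le t|Z|^{1+1/t}\,.
$$
\end{lemma}

\begin{proof}
Consider the bipartite graph that joins each $z\in Z$ to the $M$ points $y=z+e_i$.
Delete, one at a time and as long as possible, vertices $y$ of current degree at most $t$ and vertices $z$ of current degree at most $t|Z|^{1/t}$.
If no edge survives, the lemma follows.

Otherwise we are left with a nonempty graph in which every $y$ has degree at least $t+1$ and every $z$ has degree at least $n$, for an integer $n>t|Z|^{1/t}$.
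Fix a vertex $z_0$ of this graph and build walks
$$
y_s=z_{s-1}+e_{i_s}\,,\qquad z_s=y_s-e_{k_s}\,,\qquad s=1,\dots,t\,.
$$
At step $s$ choose $i_s\notin\{k_1,\dots,k_{s-1}\}$, which can be done in at least $n-s+1$ ways, and then fix one $k_s\notin\{i_1,\dots,i_s\}$.
No cancellation occurs in $z_t-z_0$, so $z_t$ determines $i_1,\dots,i_t$ up to order.
Hence $|Z|\ge\binom nt\ge(n/t)^t>|Z|$, a contradiction.
\end{proof}

Let $\eps=\a-1\le1/4$, and put
$$
q=\frac3{2-\eps}\,,\qquad J=\lceil2/\eps\rceil\,,\qquad M_0=2^{1+1/\eps}\,,\qquad M=\lceil J^5M_0\rceil\,.
$$

\begin{lemma}\label{l:norm}
For any function $f$ on $\Z^M$ one has
$$
\|X*f\|_q\le\big(1+O(\eps\log(1/\eps))\big)M^{1/q}\|f\|_{3/2}\,.
$$
\end{lemma}

\begin{proof}
Assume that $f\ge0$ and $\sum f^{3/2}=1$, so that $f\le1$.
Put $\mu(s)=|\{f>s\}|$. Then $\mu(s)\le s^{-3/2}$ and $\int_0^1\frac32s^{1/2}\mu(s)\,ds=1$.
Let $f_1(y)\ge\dots\ge f_M(y)$ be the numbers $f(y-e_i)$ in decreasing order.
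Lemma \ref{l:walk} with $Z=\{f>s\}$ gives
\begin{equation}\label{f:levels}
|\{(y,j):j>t,\ f_j(y)>s\}|\le t\,\mu(s)^{1+1/t}\,.
\end{equation}
We split the sum $(X*f)(y)=\sum_jf_j(y)$ into three parts $F_1(y)$, $F_2(y)$, $F_3(y)$.

The part $F_1$ consists of the terms with $j>J$. Since $q-3/2\ge3/(2J)$, inequality (\ref{f:levels}) with $t=J$ gives
$$
\sum_y\sum_{j>J}f_j^q(y)\le Jq\int_0^1s^{q-1}\mu(s)^{1+1/J}ds\le Jq\int_0^1s^{1/2}\mu(s)\,ds\le2J\,.
$$
As $1-2/q\le-1/6$, H\"older's inequality shows that
$$
\|F_1\|_q\le M^{1-1/q}(2J)^{1/q}\ll\eps M^{1/q}\,.
$$

The part $F_2$ consists of the terms with $2\le j\le J$ and $f_j(y)>s_j:=M_0^{2(1-j)/3}$.
By (\ref{f:levels}) with $t=j-1$, there are at most $JM_0\,\mu(s)$ points $y$ with $f_j(y)>\max\{s,s_j\}$.
So, for a fixed $j$, the $3/2$th powers of these terms add up to at most $JM_0\le M/J^4$, and the same is true of their $q$th powers.
Since $q\le2$, we get $\|F_2\|_q\le J(M/J^4)^{1/q}\le M^{1/q}/J$.

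The part $F_3$ consists of the remaining terms, and these include $f_1(y)$.
Fix $y$, and let $k$ be the largest index of a remaining term with $f_k(y)\ge f_1(y)/J^2$. Then
$$
F_3(y)\le(1+1/J)\sum_{j\le k}f_j(y)\,,\qquad f_1^{3/2}(y)\le J^3M_0^{1-k}\,.
$$
Note that $q-1=\frac{1+\eps}{2-\eps}$, $q-\frac32=\frac32\cdot\frac\eps{2-\eps}$ and $M_0^\eps=2^{1+\eps}$. Therefore
$$
k^{q-1}f_1^{q-3/2}(y)\le\big((k2^{1-k})^{1+\eps}J^{3\eps}\big)^{\frac1{2-\eps}}\le J^{3\eps}\,,
$$
and by H\"older's inequality
$$
\Big(\sum_{j\le k}f_j(y)\Big)^q\le k^{q-1}\sum_{j\le k}f_j^q(y)\le J^{3\eps}\sum_jf_j^{3/2}(y)\,.
$$
Summing over $y$, we obtain $\|F_3\|_q^q\le(1+1/J)^qJ^{3\eps}M$.
Since $J^{3\eps}=1+O(\eps\log(1/\eps))$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Write the constant of Lemma \ref{l:norm} as $H$, where $H^3=(1+\delta)M^{3-\a}$ and $0\le\delta\ll\eps\log(1/\eps)$.
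Let $A=X^n\subset\Z^{Mn}$.
Since $q\ge3/2$, Minkowski's inequality and induction on $n$ give $\|A*f\|_q\le H^n\|f\|_{3/2}$.
The exponent dual to $q$ is $3/\a$. So, by duality and reflection,
$$
\|A*B\|_3^3\le H^{3n}|B|^\a
$$
for all finite $B\subset\Z^{Mn}$.
Embed $\Z^{Mn}$ in $\R$ as a subgroup. The last inequality remains true for $B\subset\R$: split $B$ among the cosets of this subgroup and use that $\a\ge1$.

Thus $A$ has SzT--type with $c=H^{3n}$, and
$$
|A|=M^n\,,\qquad \kappa=\Big(\frac{1+\delta}M\Big)^n\,,\qquad \frac{|A+A|}{|A|}=\Big(\frac{M+1}2\Big)^n\,.
$$
For small $\eps$ we have $\kappa\le|A|^{-1/2}$.
Finally, $\log M=1/\eps+O(\log(1/\eps))$, and hence
$$
\frac{\log(|A+A|/|A|)}{\log(1/\kappa)}=\frac{\log(M+1)-1}{\log M-\log(1+\delta)}=1-\eps+O\big(\eps^2\log(1/\eps)\big)\,.
$$
As $1/\a=1-\eps+O(\eps^2)$, the theorem is proved.
\end{proof}

\end{document}
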